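\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\title[Dehn functions of arithmetic groups of type $A_n$]{A short proof of a polynomial isoperimetric inequality for arithmetic groups of type $A_n$ in products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cesa proved that an $S$-arithmetic group of relative type $A_n$ over a global field, with $n\geq 2$ and $|S|\geq 2$, has Dehn function bounded by a polynomial of degree $3\cdot 2^n$. We give a short proof, with degree $4$. A loop is contracted by one explicit random homotopy, which moves one factor of the ambient group at a time. No description of the cusps is needed.
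\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a global field, $S$ is a finite nonempty set of places that includes the archimedean ones, and $\mathbf{G}$ is a connected, absolutely almost simple, $K$-isotropic $K$-group. The group $\Gamma=\mathbf{G}(\mathcal{O}_S)$ of $S$-integral points is a lattice in $G=\prod_{v\in S}\mathbf{G}(K_v)$. The \emph{$K$-type} of $\mathbf{G}$ is the type of its relative root system over $K$.

A conjecture going back to Gromov \cite{Gromov} predicts a quadratic Dehn function for $\Gamma$ whenever $\sum_{v\in S}\rank_{K_v}\mathbf{G}\geq 3$. Young proved this for $\mathbf{SL}_n(\Z)$, $n\geq 5$ \cite{Young}. Bestvina--Eskin--Wortman obtained a polynomial bound for $|S|\geq 3$ \cite{BEW}. Using their reduction theory and work of Cornulier--Tessera \cite{CT}, Cesa obtained a bound of degree $3\cdot 2^n$ for $K$-type $A_n$, $n\geq 2$, and $|S|\geq 2$ \cite{Cesa}.

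Leuzinger--Young then proved the conjecture for lattices in real Lie groups, by means of random flats \cite{LY}. Sauer--Weis deduced polynomial homological bounds for some $S$-arithmetic groups \cite{SW}. A recent preprint of K\"ohl proves the conjecture over all global fields, along with its analogues in higher dimensions \cite{Kohl}. That proof combines a height function with reduction theory, gets a polynomial bound by a descent along horospheres, and sharpens the bound with random maps.

Our purpose is to give a short proof of Cesa's theorem, in the following form.

\begin{theorem}\label{main}
Suppose that $\mathbf{G}$ has $K$-type $A_n$ with $n\geq 2$, and that $|S|\geq 2$. Then $\Gamma$ has a finite presentation whose Dehn function satisfies $\delta(L)\leq L^4$. In particular, $\delta$ is bounded by a polynomial of degree $3\cdot 2^n$.
\end{theorem}

The groups $\mathbf{SL}_3(\Z[\sqrt2])$, $\mathbf{SL}_3(\Z[1/p])$ and $\mathbf{SL}_3(\mathbb{F}_p[t,t^{-1}])$ are examples, and the proof makes no distinction between them. It does not give the sharp exponent $2$.

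Here is the idea. Write $G=G_1\times G_2$, and let $y$ be a random point near $x\in G$. There are two situations in which $yg$ is likely to be close to $\Gamma$. One is that $x\in\Gamma$, by invariance of Haar measure. The other is that one coordinate of $g$ is a long diagonal element, by mixing; the other coordinate is then unrestricted. So we push a loop far out in $G_1$, contract its second coordinate to a distant point of $G_2$, and then contract its first coordinate. This cuts a loop of length $L$ into $O(L^3)$ loops of length $O(\log^2L)$, and induction on $L$ finishes the proof.

The idea of using mixing to keep a random filling within logarithmic distance of $\Gamma$ belongs to Leuzinger--Young \cite{LY}, who build on Kleinbock--Margulis \cite{KM}. Their paper and \cite{Kohl} are the closest earlier work. Induction by subdividing loops goes back to Gromov; see \cite[\S4]{CT}. What we add is the explicit homotopy in Section~\ref{loops}, and the observation that the induction makes a retraction onto the thick part unnecessary. As a result, the only consequence of reduction theory that we use is Fact~\ref{lattice} below. We also do not need fillings in solvable groups or horospheres, or the undistortion theorem of Lubotzky--Mozes--Raghunathan \cite{LMR}. The mixing estimate concerns only functions invariant under a compact group, and we include its proof.

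\subsection{Dehn Functions}
Given a finite generating set of $\Gamma$ and a set of relators, the \emph{area} of an edge loop in the Cayley graph is the least number of conjugates of relators and their inverses whose product is the word read along the loop. The Dehn function $\delta(L)$ is the largest area of a loop of length at most $L$. Finite presentability and the bound $\delta(L)=O(L^4)$ are invariant under quasi-isometry.

\subsection{Coarse Loops and Homotopies}
A \emph{$\rho$-coarse path} in a metric space is a finite sequence whose consecutive terms are at distance at most $\rho$. A \emph{$\rho$-coarse loop} is the same, with a cyclically ordered index set. A \emph{$\rho$-coarse homotopy} is a finite sequence of $\rho$-coarse loops with a common index set, in which each point moves by at most $\rho$ from one loop to the next. Points are counted with multiplicity.

\subsection{Bounds}
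Constants in $O(\cdot)$ may depend on $G$, $\Gamma$, the choices made in Section~\ref{metric}, and the constant $\rho$ of a loop that is to be filled. They never depend on its length or on the outcome of a random choice. \emph{Coarse} means $O(1)$-coarse.

\section{Preliminaries}

\subsection{Standard facts}
From now on we assume the hypotheses of Theorem~\ref{main}. We use five classical facts.

\begin{enumerate}[1.]
\item\label{lattice} The group $\Gamma$ is a lattice in $G$. The simply connected cover $\widetilde{\mathbf{G}}\to\mathbf{G}$ maps $\widetilde{\mathbf{G}}(\mathcal{O}_S)$, with finite kernel, onto a group commensurable with $\Gamma$ \cite[\S I.3.2]{Margulis}.

\item\label{split} There is a $K$-homomorphism $\varphi:\mathbf{SL}_3\to\mathbf{G}$ with finite kernel. Indeed, $\mathbf{G}$ contains a $K$-split subgroup with root system $A_n$ \cite[Th\'eor\`eme 7.2]{BT}, hence one with root system $A_2$.

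\item\label{ergodic} If $\mathbf{G}$ is simply connected and $v\in S$, then a closed noncompact subgroup of $\mathbf{G}(K_v)$ fixes only the constants in $L^2(\Gamma\backslash G)$. This is Moore's ergodicity theorem. It follows from strong approximation, which makes $\Gamma\,\mathbf{G}(K_v)$ dense in $G$, and the Howe--Moore theorem; see \cite[\S\S II.6--7]{Margulis} and \cite{HM}.

\item\label{cat} Each $\mathbf{G}(K_v)$ is unimodular and compactly generated. It acts properly and cocompactly by isometries on a CAT(0) space, its symmetric space or Bruhat--Tits building \cite{BH,Tits}.

\item\label{cell} Let $\lambda$ be a cocharacter of $\mathbf{G}$ over $K_v$. Let $P^{\pm}$ be the groups of $K_v$-points of the parabolic subgroups attached to $\lambda^{\pm1}$, and let $U^-$ be the unipotent radical of $P^-$. Multiplication maps $P^+\times U^-$ homeomorphically onto an open dense set $\Omega\subset\mathbf{G}(K_v)$, the big cell. If $a=\lambda(\tau)$ with $|\tau|_v>1$, then $a^{\mp t}pa^{\pm t}$ stays bounded as $p$ ranges over a compact subset of $P^\pm$ and $t\geq 0$; see \cite[\S2.1]{CGP}.
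\end{enumerate}

By Fact~\ref{lattice}, a bound $\delta(L)=O(L^3\log^8L)$ for $\widetilde{\mathbf{G}}(\mathcal{O}_S)$ passes to the quasi-isometric group $\Gamma$. We will prove this bound, and it gives $\delta(L)\leq L^4$ once finitely many relators are added. So we assume that $\mathbf{G}$ is simply connected.

\subsection{The metric and the depth}\label{metric}
Fix distinct places $v_1,v_2\in S$ and write
$$G=G_1\times G_2,\qquad G_1=\mathbf{G}(K_{v_1}),\qquad G_2=\prod_{v\in S-\{v_1\}}\mathbf{G}(K_v).$$
We regard $G_1$ and $G_2$ as commuting subgroups of $G$. For $i=1,2$, choose $\tau_i\in K_{v_i}$ with normalized absolute value at least $e^4$, and define commuting elements of $G_i$ by
$$a_i=\varphi(\diag(\tau_i,1,\tau_i^{-1})),\qquad b_i=\varphi(\diag(1,\tau_i,\tau_i^{-1})).$$
Let $C_i\leqslant G_i$ be the image of the standard maximal compact subgroup of $\mathbf{SL}_3(K_{v_i})$, namely $\mathrm{SO}(3)$, $\mathrm{SU}(3)$, or $\mathbf{SL}_3$ of the valuation ring.

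Choose a compact symmetric neighborhood $B_i$ of $1$ in $G_i$ that generates $G_i$, contains $a_i$ and $b_i$, and satisfies $C_iB_iC_i=B_i$. Put $B=B_1\times B_2$. Let $|g|$ be the word length of $g\in G$ with respect to $B$, so that $|(g_1,g_2)|=\max(|g_1|,|g_2|)$. Define
$$d(g,h)=|g^{-1}h|,\qquad \depth(g)=d(\Gamma,g).$$
The depth descends to $\Gamma\backslash G$. Normalize the Haar measures of $G_1$ and $G_2$ so that their product induces a probability measure $\mu$ on $\Gamma\backslash G$.

There is a finite set $A$ with $B^2\subset AB$, so $B^k\subset A^{k-1}B$. A left translate of $B$ contains at most $\#(\Gamma\cap B^2)$ points of $\Gamma$. Hence there is an integer $\kappa\geq1$ such that
\begin{equation}\label{growth}
\#(\Gamma\cap B^{2k})\leq e^{\kappa k}\qquad\text{for all }k\geq 1.
\end{equation}

\subsection{Filling at logarithmic depth}

\begin{proposition}\label{key}
Let $L\geq 2$ be an integer.
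\begin{enumerate}[(i)]
\item If $\gamma\in\Gamma$ and $|\gamma|\leq L$, then $1$ and $\gamma$ are joined by a coarse path in $G$ that has $O(L)$ points, all of depth $O(\log L)$.
\item Let $w:\Z/L\to\Gamma$ be a coarse loop with $w(0)=1$. After repeating its points, $w$ is joined to a constant loop by a coarse homotopy in $G$ that has $O(L^3)$ points, all of depth $O(\log L)$.
\end{enumerate}
\end{proposition}

We prove (i) in Section~\ref{paths} and (ii) in Section~\ref{loops}. First we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a map $G\to\Gamma$ that sends each point to a nearest point of $\Gamma$. Applying it to the path in (i), we find a constant $C$ such that every $\gamma\in\Gamma$ with $|\gamma|=L\geq2$ is a product of at most $CL$ elements $\gamma'\in\Gamma$ with $|\gamma'|\leq C\log L$. Choose $L_0\geq2$ such that
$$C\log L<L\quad\text{and}\quad CL(C\log L)^2\leq L^2\qquad\text{for }L>L_0.$$
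By induction on $|\gamma|$, every $\gamma\in\Gamma$ is a product of at most $|\gamma|^2$ elements of the finite set $\Gamma\cap B^{L_0}$. We take this as our generating set.

Consider an edge loop of length $L\geq2$ in the Cayley graph, based at $1$. Its vertices form an $L_0$-coarse loop. The homotopy in (ii) is a cylindrical grid of $O(L^3)$ squares with one end collapsed to a point. Apply the map $G\to\Gamma$ to its vertices. Adjacent vertices are now at distance $O(\log L)$ in $G$, so we can join them by edge paths of length $O(\log^2L)$. At the two ends of the cylinder we use the edges of the given loop and constant paths. Thus, for a constant $C'$, the loop is subdivided into at most $C'L^3$ edge loops of length at most $C'\log^2L$. Choose $L_1\geq2$ such that
$$C'\log^2L<L\quad\text{and}\quad C'L^3(C'\log^2L)^4\leq L^4\qquad\text{for }L>L_1.$$
Take as relators all words of length at most $L_1$ that represent $1$. By induction on $L$, every edge loop of length $L$ has area at most $L^4$. So these relators give a finite presentation with $\delta(L)\leq L^4$. Using the subdivision once more gives $\delta(L)=O(L^3\log^8L)$.
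\end{proof}

\subsection{Random points}
The group $G$ acts unitarily on $L^2(\Gamma\backslash G)$ by $(gf)(z)=f(zg)$. The next lemma is standard, and its proof is the usual one from the theory of property (T); compare Howe--Tan \cite[Chapter V]{HT}.

\begin{lemma}\label{mixing}
Let $f,f'\in L^2(\Gamma\backslash G)$ be real-valued and $C_i$-invariant, and let $g=a_i^jb_i^k$. Then
$$\Bigl|\langle gf,f'\rangle-\int f\,d\mu\int f'\,d\mu\Bigr|=O\bigl(e^{-|j|-|k|}\,\|f\|\,\|f'\|\bigr).$$
\end{lemma}

\begin{proof}
Subtracting the means, we work in the space of functions with integral zero. Put $v=v_i$, $F=K_v$ and $m=|j|+|k|$, and let $\mathbf{SL}_3(F)$ act through $\varphi$. Two of the integers $j,k,-j-k$ differ by at least $m$. Signed permutation matrices in $\mathbf{SL}_3(F)$ fix $f$ and $f'$. After conjugating by one, we may therefore assume that $g=\diag(d_1,d_2,d_3)$ with $|d_1/d_2|_v\geq e^{4m}$.

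Let $V\cong F^2$ be the group generated by the elementary matrices in positions $(1,3)$ and $(2,3)$. By Fact~\ref{ergodic}, $V$ fixes no nonzero vector, so its projection-valued spectral measure is carried by $\widehat V-\{0\}\cong F^2-\{0\}$. Push this measure forward by $(p,q)\mapsto q/p$ to a projection-valued measure $E$ on $F\cup\{\infty\}$. A block diagonal matrix $s$ with blocks of sizes $2$ and $1$ normalizes $V$. It therefore acts on $F\cup\{\infty\}$, and $sE(W)s^{-1}=E(sW)$ for Borel sets $W$. In particular $g$ acts by $z\mapsto(d_1/d_2)z$.

The standard maximal compact subgroup of the upper left $\mathbf{SL}_2(F)$ fixes $f$ and acts transitively on $F\cup\{\infty\}$. If $\nu$ is its unique invariant probability measure, it follows that $\|E(W)f\|^2=\nu(W)\|f\|^2$. The same holds for $f'$. The sets
$$X=\{z:|z|_v\leq e^{-2m}\},\qquad Y=\{z:|z|_v\geq e^{2m}\}\cup\{\infty\}$$
have $\nu$-measure $O(e^{-2m})$, and $g$ maps the complement $X^c$ into $Y$. Hence
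$$\langle gf,f'\rangle=\langle gE(X)f,f'\rangle+\langle gE(X^c)f,E(Y)f'\rangle,$$
and both terms have absolute value $O(e^{-m}\|f\|\|f'\|)$.
\end{proof}

A random element $y$ of $G$ is \emph{spread around} a point $x\in G$ if there is a positive integer $c=O(1)$ such that
$$\Prob(y\in W)\leq c\vol(W\cap xB^c)\qquad\text{for all Borel sets }W.$$
In other words, $y$ stays at bounded distance from $x$ and has bounded density. We use the same term in $G_1$ and $G_2$. If $y_1$ and $y_2$ are independent and spread around $x_1\in G_1$ and $x_2\in G_2$, then $(y_1,y_2)$ is spread around $(x_1,x_2)$.

Call a random point \emph{good} if it has the form $yg$, where $y$ is spread around $x$, the elements $x$ and $g=(g_1,g_2)$ are not random, and one of the following holds:
\begin{enumerate}
\item[(A)] $x\in\Gamma$;
\item[(B$_i$)] $g_i=a_i^jb_i^k$ with $|j|+|k|\geq\kappa|x|$, where $i$ is $1$ or $2$.
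\end{enumerate}

\begin{lemma}\label{good}
For each integer $r\geq1$, a good random point has depth greater than $r$ with probability $O(e^{-r})$. Consequently, given $N\geq2$ good random points on one probability space, there is an outcome in which all of them have depth $O(\log N)$.
\end{lemma}

\begin{proof}
Let $D_r\subset\Gamma\backslash G$ be the set of points of depth greater than $r$, and let $\chi_r$ be its indicator function. It is invariant under $C_1$ and $C_2$. If $z$ has depth at most $1$, then $za_1^{r-1}$ has depth at most $r$. So $\langle a_1^{r-1}\chi_r,1-\chi_1\rangle=0$. Since $\mu(D_1)<1$, Lemma~\ref{mixing} gives $\mu(D_r)=O(e^{-r}\mu(D_r)^{1/2})$, that is,
\begin{equation}\label{tail}
\|\chi_r\|^2=\mu(D_r)=O(e^{-2r}).
\end{equation}
(That a spectral gap bounds the volume of the cusps is an observation of Maucourant; see \cite[Theorem 5.3]{dlS}.)

Let $yg$ be good, and put $f_x(\Gamma z)=\#(\Gamma z\cap xB^c)$. This function is invariant under $C_1$ and $C_2$. Unfolding the integrals gives $\int f_x\,d\mu=\vol(B^c)$ and
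$$\Prob(\depth(yg)>r)\leq c\int_{xB^c}\chi_r(\Gamma zg)\,dz=c\,\langle g\chi_r,f_x\rangle.$$
If $\gamma z$ and $\gamma'z$ both lie in $xB^c$, then $\gamma'\gamma^{-1}\in xB^{2c}x^{-1}\subset B^{2|x|+2c}$. By \eqref{growth}, $f_x=O(e^{\kappa|x|})$ everywhere.

In case (A), the function $f_x=f_1$ is $O(1)$, so $\langle g\chi_r,f_x\rangle=O(\mu(D_r))$. In case (B$_i$), the function $g_{3-i}\chi_r$ is $C_i$-invariant because $G_1$ and $G_2$ commute. Applying Lemma~\ref{mixing} to this function, to $f_x$ and to $g_i$, we get
$$\langle g\chi_r,f_x\rangle\leq\mu(D_r)\vol(B^c)+O\bigl(e^{-\kappa|x|}\,\|\chi_r\|\,e^{\kappa|x|}\bigr).$$
In both cases \eqref{tail} gives the bound $O(e^{-r})$. The last assertion is the union bound, which requires no independence.
\end{proof}

\section{Paths}\label{paths}

This case uses only the product structure, and it is the model for the next section.

\begin{proof}[Proof of Proposition \ref{key}(i)]
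Write $\gamma=\gamma_1\gamma_2$ with $\gamma_i\in G_i$. Let $R=\kappa L$, and let $u$ be uniformly distributed in $B$. Consider the path with six legs
$$u\to ua_2^R\to\gamma_1ua_2^R\to\gamma_1ua_1^Ra_2^R\to\gamma_1ua_1^R\to\gamma ua_1^R\to\gamma u.$$
The second leg consists of the points $hua_2^R$, where $h$ follows a word geodesic from $1$ to $\gamma_1$ in $G_1$. The fifth consists of the points $\gamma_1hua_1^R$, where $h$ follows a word geodesic from $1$ to $\gamma_2$ in $G_2$. Since $G_1$ and $G_2$ commute, the steps in these two legs have length at most $3$. In the other four legs, each step is right multiplication by $a_1^{\pm1}$ or $a_2^{\pm1}$.

There are $O(L)$ points, each of the form $(xu)g$ with $|x|\leq L$. The first and last legs satisfy (A), the second and third satisfy (B$_2$), and the fourth and fifth satisfy (B$_1$). By Lemma~\ref{good}, for some $u$ all the points have depth $O(\log L)$. Finally, add the endpoints $1$ and $\gamma$.
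\end{proof}

\section{Loops}\label{loops}

To push a loop far out in $G_1$, we replace it by a nearby random loop whose steps lie alternately in two opposite parabolic subgroups. The flats through consecutive points then run side by side along a ray. Write $a=a_1$ and $b=b_1$.

\begin{lemma}\label{zigzag}
Let $w_1:\Z/L\to G_1$ be a coarse loop, with $L\geq2$. There is a random map $y:\Z/4L\to G_1$ such that, for every $m$,
\begin{enumerate}[(i)]
\item $y(m)$ is spread around $w_1(\lfloor m/4\rfloor)$;
\item $d\bigl(y(m)a^{\epsilon t},\,y(m+1)a^{\epsilon t}\bigr)=O(1)$ for all $t\geq0$, where $\epsilon=(-1)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_l$, for $l\in\Z/L$, be independent and uniformly distributed in $B_1$. The elements
$$h_l=(w_1(l)\xi_l)^{-1}\,w_1(l+1)\xi_{l+1}$$
lie in a ball $Q\subset G_1$ of radius $O(1)$ around $1$.

Apply Fact~\ref{cell} to $\lambda(s)=\varphi(\diag(s,1,s^{-1}))$. As $\Omega$ is open and dense, for each $h\in G_1$ there is an $\omega\in\Omega\cap h\Omega^{-1}$. For $h'$ near $h$, both factors of $h'=\omega\cdot(\omega^{-1}h')$ lie in $\Omega$, and their coordinates in $P^+\times U^-$ depend continuously on $h'$. Cover $Q$ by finitely many compact neighborhoods of this kind, and for each $h\in Q$ use the first one containing it. This gives Borel maps $p_0,\dots,p_3$ on $Q$ with
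$$h=p_0(h)p_1(h)p_2(h)p_3(h),$$
where $p_0,p_2$ take values in a compact subset of $P^+$ and $p_1,p_3$ in a compact subset of $P^-$. Put $q_0=1$ and $q_k=p_0\cdots p_{k-1}$, and define
$$y(4l+k)=w_1(l)\,\xi_l\,q_k(h_l)\qquad(0\leq k\leq3).$$
Then $y(4l+k)^{-1}y(4l+k+1)=p_k(h_l)$ for $0\leq k\leq 3$, so (ii) follows from Fact~\ref{cell}.

The point $y(4l+k)$ is within distance $O(1)$ of $w_1(l)$, so for (i) it remains to bound its density. Given $\xi_l$, the element $h_l$ is a left translate of $\xi_{l+1}$. Thus the pair $(\xi_l,h_l)$ has density at most $\vol(B_1)^{-2}$ on $G_1\times Q$. By Fubini's theorem and unimodularity,
$$\Prob(y(4l+k)\in W)\leq\int_Q\frac{\vol\bigl(w_1(l)^{-1}Wq_k(h)^{-1}\bigr)}{\vol(B_1)^2}\,dh=\frac{\vol(Q)}{\vol(B_1)^2}\vol(W).$$
This proves (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(ii)]
Write $w=(w_1,w_2)$. We construct homotopies in the two factors and then combine them.

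\emph{Contracting.} By Fact~\ref{cat}, $G_i$ is quasi-isometric to a CAT(0) space. In that space, slide the points of $w_i$ along geodesics to the base point, in $T=O(L)$ equal steps. Convexity of the metric keeps adjacent points at bounded distance. This gives a coarse homotopy $w_i^0,\dots,w_i^T$ in $G_i$, with $w_i^0=w_i$ and $w_i^T\equiv1$. It is not random. Choose a positive integer $R=O(L)$ such that
\begin{equation}\label{radius}
R\geq\kappa\,|w_i^s(l)|\qquad\text{for all }i,s,l.
\end{equation}

\emph{Pushing out.} Take $y$ from Lemma~\ref{zigzag}. Our index set will consist of the pairs $(m,j)$ with $m\in\Z/4L$ and $-R\leq j\leq R$. It is ordered cyclically, with $j$ increasing and $(m,R)$ followed by $(m+1,-R)$. For $0\leq t\leq R$, let $j_t$ be the integer in $[-t,t]$ nearest to $j$, and put
$$z_t(m,j)=y(m)\,\sigma_t(m,j),\qquad\sigma_t(m,j)=a^{(-1)^mj_t}\,b^{\,t-|j_t|}.$$
With $\epsilon=(-1)^m$, the path $z_t(m,\cdot)$ runs from $y(m)a^{-\epsilon t}$ to $y(m)a^{\epsilon t}$ along half of an $\ell^1$-circle of radius $t$. Since $a$ and $b$ commute, changing $j$ or $t$ by $1$ moves $z_t(m,j)$ by at most $2$. The path $z_t(m+1,\cdot)$ begins at $y(m+1)a^{\epsilon t}$, which is within distance $O(1)$ of $y(m)a^{\epsilon t}$ by Lemma~\ref{zigzag}(ii). So $z_0,\dots,z_R$ is a coarse homotopy in $G_1$. Note that $z_0(m,j)=y(m)$, and that the absolute values of the two exponents in $\sigma_R(m,j)$ add up to $R$.

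\emph{Combining.} Regard $w$ and the $w_i^s$ as loops on the new index set, by evaluating them at $\lfloor m/4\rfloor$. Let $(u_1,u_2)$ be uniformly distributed in $B$ and independent of $y$. Run through the loops in the first column of the following table, from top to bottom.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll|l|l|c}
\text{loops}&&x&g&\text{case}\\ \hline
(z_t,\ w_2u_2)&t=0,\dots,R&(w_1,w_2)&(\sigma_t,1)&\mathrm{A}\\
(z_R,\ w_2^su_2)&s=0,\dots,T&(w_1,w_2^s)&(\sigma_R,1)&\mathrm{B}_1\\
(z_R,\ u_2a_2^t)&t=0,\dots,R&(w_1,1)&(\sigma_R,a_2^t)&\mathrm{B}_1\\
(z_t,\ u_2a_2^R)&t=R,\dots,0&(w_1,1)&(\sigma_t,a_2^R)&\mathrm{B}_2\\
(w_1^su_1,\ u_2a_2^R)&s=0,\dots,T&(w_1^s,1)&(1,a_2^R)&\mathrm{B}_2
\end{array}
$$
Each row is a coarse homotopy, and each of the first three rows ends where the next begins. The loop $z_0$ is pointwise within distance $O(1)$ of $w_1$. Hence the first row begins within distance $O(1)$ of $w$, and the fifth begins within distance $O(1)$ of the end of the fourth. The last loop is constant. Placing $w$ in front, we obtain for every outcome a coarse homotopy from $w$ to a constant loop. It consists of $O(L)$ loops with $4L(2R+1)=O(L^2)$ points each.

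The points of $w$ have depth $0$. By Lemma~\ref{zigzag}(i), every other point is obtained from an element spread around $x$ by right multiplication by $g$, where $x$ and $g$ are the entries of the table evaluated at $(m,j)$. In the first row $x\in\Gamma$, and in all rows $\kappa|x|\leq R$ by \eqref{radius}. So these $O(L^3)$ points are good, in the case shown in the last column. By Lemma~\ref{good}, there is an outcome in which all of them have depth $O(\log L)$.
\end{proof}

\end{document}
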